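\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf KOSZUL PROPERTY OF SCHUBERT VARIETIES}

\centerline{\bf AND THE STEINBERG MODULE}
\vskip 1cm

{\bf Introduction.} Let $X=G/P$ be a flag variety over a field $k$, let
$X_w\subset X$ be a Schubert variety, and let $\FF$ be a very ample line
bundle on $X$. Put
\[
A=\bigoplus_{n\ge0}H^0(X,\FF^{n}),\qquad
B_w=\bigoplus_{n\ge0}H^0(X_w,\FF^{n}).
\]

Kostant showed that $A$ is quadratic when $k=\mathbb C$, and Ramanathan [R]
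extended this to $B_w$ and to all characteristics. Bezrukavnikov
([Be], Theorem 2.2) proved that $A$ and $B_w$ are Koszul algebras and that
$B_w$ is a Koszul $A$-module. See also the independent work of Inamdar and
Mehta [IM] and of B\"ogvad [Bo]. These proofs, like the textbook one in [BK],
need a Frobenius splitting of every power $X^n$ compatible with its partial
diagonals. The resulting cohomology vanishing is then converted into the Koszul
property, by means of distributive lattices or by building a homotopy.
Standard monomial theory gives another proof [LLM], which in general type rests
on the path model and on quantum groups at roots of unity.

We give a proof in two steps. First, in characteristic $p$, the Frobenius map
embeds $\Tor^A(B_w,k)$ into the corresponding group for the $p$-th Veronese
subrings. The reason is that multiplication by sections, written in a basis of
the Steinberg module, is a {\it ring homomorphism} from the Veronese subring to
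matrices over $A$, and this gives a one-line retraction of bar complexes.
Second, any given $\Tor$ group becomes linear for high Veronese subrings, by an
elementary fact which has nothing to do with flag varieties.

The powers $X^n$ do not appear. We use neither the splitting theorem of [MR],
nor Bott--Samelson resolutions, nor duality for the Frobenius morphism, nor any
vanishing theorem other than Serre's. From Lie theory we take the basic facts on
Bruhat cells and line bundles, and the dimension of one representation in
characteristic $0$.

Several ingredients are known, although we prove them all. Lemma 3.2 is due to
Andersen [An] and Haboush [H]. Lemma 3.4 is a form of the compatible splitting of
Schubert varieties [MR], which Kaneda [K] proved by the representation theory of
infinitesimal groups. Lemma 2.1 is a weak form of results of Backelin [Ba] and
of [ABH], [AM]. The formula in 1.3 is modelled on the trace map which gives the
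Morita invariance of Hochschild homology ([Lo], 1.2). The closest precedent for
the strategy is the paper of Nguyen and Vu [NV], where the Koszul property is
pulled back along Frobenius from a high Veronese subring; see 2.6. What appears
to be new is the retraction built from the Steinberg module, and its
compatibility with Schubert varieties.

\medskip
{\bf 1. Matrix Splittings.} All algebras $A=\bigoplus_{n\ge0}A_n$ are
commutative, with $A_0=k$. We put $A_+=\bigoplus_{n>0}A_n$. For a graded module
$M$ we define $M(a)$ and $M^{(q)}$ by $M(a)_n=M_{a+n}$ and $(M^{(q)})_n=M_{qn}$.
Thus $M\mapsto M^{(q)}$ is an exact functor to graded modules over the Veronese
subring $A^{(q)}$.

A module $M$ is {\it Koszul} if $\Tor_i^A(M,k)_j=0$ for all $j\ne i$, and the
algebra $A$ is {\it Koszul} if the module $k$ is. The conditions with $i\le2$
show that a Koszul algebra is quadratic. The groups $\Tor_i^A(M,k)$ are the
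homology of the bar complex $C_n(M,A)=M\otimes A_+^{\otimes n}$, with
differential
\[
\partial(a_0\otimes\dots\otimes a_n)=\sum_{r=0}^{n-1}(-1)^r\,
a_0\otimes\dots\otimes a_ra_{r+1}\otimes\dots\otimes a_n .
\]
In particular, if $M$ lives in degrees $\ge a$, then $\Tor_i^A(M,k)$ lives in
degrees $\ge a+i$.

In 1.1--1.3 the field $k$ is perfect of characteristic $p>0$. Note that
$a\mapsto a^p$ is a degree-preserving ring homomorphism $A\to A^{(p)}$.

{\sf 1.1. Definition.} {\it A matrix splitting of $A$ is a degree-preserving
ring homomorphism $\Phi:A^{(p)}\to\Mat_m(A)$, for some $m\ge1$, such that
$\Phi(a^p)=a\cdot\mathrm{Id}$ for all $a\in A$.}

{\sf 1.2.} Let $A\to B$ be a homomorphism of graded algebras. We regard the
elements of $B^{\oplus m}$ as row vectors.

{\sf Definition.} {\it The splitting $\Phi$ is compatible with $B$ if there is
an additive degree-preserving map $\psi:B^{(p)}\to B^{\oplus m}$ such that}
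\[
\psi(gf)=\psi(g)\Phi(f),\qquad \psi(b^p)=(b,0,\dots,0)
\qquad(g\in B^{(p)},\ f\in A^{(p)},\ b\in B).
\]

{\sf 1.3. Lemma.} {\it If $A$ has a matrix splitting compatible with $B$, then
for all $i,j$ there is an injective additive map}
\[
\Tor_i^A(B,k)_j\hookrightarrow\Tor_i^{A^{(p)}}(B^{(p)},k)_j .
\]

{\sf Proof:} Raising each tensor factor to the $p$-th power gives a map of
complexes $F:C_\bullet(B,A)\to C_\bullet(B^{(p)},A^{(p)})$. In the other
direction put
\[
R(g\otimes f_1\otimes\dots\otimes f_n)=\sum_{r_1,\dots,r_n}
\psi_{r_1}(g)\otimes\Phi_{r_1r_2}(f_1)\otimes\dots\otimes\Phi_{r_n1}(f_n),
\]
which for $n=0$ means $R(g)=\psi_1(g)$. Both maps preserve degrees. They are
well defined, because each is semilinear in all the factors for one automorphism
of $k$, namely $c\mapsto c^p$ for $F$ and $c\mapsto c^{1/p}$ for $R$.

The identities $\psi(gf)=\psi(g)\Phi(f)$ and $\Phi(ff')=\Phi(f)\Phi(f')$ show
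that $R$ commutes with each term of $\partial$. The formulas for $\psi(b^p)$ and
$\Phi(a^p)$ show that $RF=\mathrm{id}$. So $F$ is injective on homology.\eop

{\sf 1.4.} Let $G$ be a Chevalley group, which we may take to be simply
connected. Let $B^\pm=TN^\pm$ be opposite Borel subgroups, the roots of $B^+$
being positive, and let $P\supset B^+$ be a parabolic subgroup. A Schubert
variety $X_w$ is the reduced closure of a $B^+$-orbit in $X=G/P$. Fix a very
ample line bundle $\FF$ on $X$, and let $A$ and $B=B_w$ be the rings defined in
the Introduction. We do not assume that $A$ is generated by $A_1$, or that the
restriction $A\to B$ is onto.

{\sf Proposition.} {\it Over an algebraically closed field of characteristic
$p>0$, the algebra $A$ has a matrix splitting compatible with $B$.}

We postpone the construction to section 3.

{\sf 1.5. Corollary.} {\it Over such a field, $\Tor_i^A(B,k)_j$ embeds into
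$\Tor_i^{A^{(q)}}(B^{(q)},k)_j$ for every power $q$ of $p$.}

{\sf Proof:} Apply 1.4 and 1.3 to $\FF,\ \FF^p,\ \FF^{p^2},\dots$ in turn.\eop

\medskip
{\bf 2. Koszul Property.} It remains to look at high Veronese subrings. In the
following lemma the field and the algebra are arbitrary. The induction is the
usual one, cf.\ [CDR], Theorem 3.5, and [AM].

{\sf 2.1. Lemma.} {\it Let $A$ be a finitely generated algebra with
$A_1A_n=A_{n+1}$ for all $n\ge n_0$, where $n_0\ge1$. Let $M$ be a finite
$A$-module generated by $M_0$, and fix $i$. Then
$\Tor_i^{A^{(q)}}(M^{(q)},k)$ is concentrated in degree $i$ for all large $q$.}

{\sf Proof:} Let $\NN$ be the family consisting of $M$ and the modules
$A_{\ge s}(s)$, $s\ge n_0$. All of them are generated in degree $0$. Write
$t_r(N)<\infty$ for the top degree of $\Tor_r^A(N,k)$. For $r\ge1$ we have
$\Tor_r^A(A_{\ge s},k)=\Tor_{r+1}^A(A/A_{\ge s},k)$, and $A/A_{\ge s}$ is
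filtered by copies of $k$ placed in degrees $<s$. Hence
$t_r(A_{\ge s}(s))\le t_{r+1}(k)$ for every $s$. So there is a single $c\ge1$
such that $t_r(N)\le c$ for all $N\in\NN$ and $1\le r\le i$.

Let $q\ge c+n_0$, and let $Q_\bullet$ be the minimal free resolution of some
$N\in\NN$. For $1\le r\le i$ the module $Q_r$ is a sum of modules $A(-a)$ with
$1\le a\le c$, and
\[
A(-a)^{(q)}=\bigl(A_{\ge s}(s)\bigr)^{(q)}(-1),\qquad s=q-a\ge n_0 .
\]
Thus in the exact sequence $\dots\to Q_1^{(q)}\to Q_0^{(q)}\to N^{(q)}\to0$ the
term $Q_0^{(q)}$ is free on generators of degree $0$, while
$Q_1^{(q)},\dots,Q_i^{(q)}$ are sums of modules $(N')^{(q)}(-1)$ with
$N'\in\NN$.

We show by induction on $l\le i$ that $\Tor_l^{A^{(q)}}(N^{(q)},k)$ lives in
degrees $\le l$ for all $N\in\NN$. Cutting the sequence into short exact ones,
we see that any degree occurring in this group occurs in
$\Tor_{l-r}^{A^{(q)}}(Q_r^{(q)},k)$ for some $0\le r\le l$. For $r=0$ only the
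degree $0$ can occur. For $r\ge1$ the degrees are at most $(l-r)+1\le l$ by
induction. Finally take $l=i$ and $N=M$, and recall that degrees $<i$ never
occur.\eop

{\sf 2.2.} We return to the notation of 1.4, now over any field $k$.

{\sf Theorem.} {\it a) The algebra $A$ is Koszul, and in particular quadratic.

b) The $A$-module $B_w$ is Koszul. In particular $A\to B_w$ is onto.

c) The algebra $B_w$ is Koszul, and in particular quadratic.}

{\sf Proof:} We begin with b). The varieties $X_w$, the rings $A$, $B$ and the
bar complex all commute with extension of the field. So it is enough to treat
$k=\overline{\mathbb F}_p$ and $k=\Q$.

Let $k=\overline{\mathbb F}_p$. By Serre's theorems, $A$ is a finite module over
the symmetric algebra of $A_1$, and $A_n\to B_n$ is onto for large $n$. Hence
Lemma 2.1 applies to $A$ and to the image $M$ of $A$ in $B$. Since $B_0=k$, we
have $M^{(q)}=B^{(q)}$ for large $q$. Given $j\ne i$, take for $q$ a large power
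of $p$. By 1.5 and 2.1,
\[
\Tor_i^A(B,k)_j\hookrightarrow\Tor_i^{A^{(q)}}(B^{(q)},k)_j=0 .
\]

{\sf 2.3.} Let $k=\Q$, and fix $j$. The pair $(X,\FF)$ is defined over $\Z$. Let
$X_{w,\Z}$ be the closure of $X_w$ in $X_\Z$; it is flat and projective over
$\Z$. Its fibre at $p$ contains the corresponding Schubert cell and has the same
dimension. For almost all $p$ this fibre is geometrically integral
([EGA], 9.7.7), and so it is the Schubert variety in characteristic $p$. Choose
such a $p$ for which the finitely generated groups $H^1(X_\Z,\FF^n)$ and
$H^1(X_{w,\Z},\FF^n)$, $0\le n\le j$, have no $p$-torsion. Then the
corresponding groups $H^0$ commute with reduction modulo $p$.

The degree $j$ part of the bar complex over $\Z$ is a complex of free abelian
groups of finite rank. By the case already treated, its reduction modulo $p$ is
exact in homological degrees $i\ne j$. Ranks of matrices can only drop modulo
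$p$, so the same holds over $\Q$. This proves b).

{\sf 2.4.} For a), take $X_w$ to be a point, so that $B=k[t]$. The exact
sequence of $A$-modules $0\to B(-1)\to B\to k\to0$ gives an exact sequence
\[
\Tor_i^A(B,k)\to\Tor_i^A(k,k)\to\Tor_{i-1}^A(B,k)(-1).
\]
By b), both outer terms are concentrated in degree $i$.

{\sf 2.5.} Part c) is a standard consequence (cf.\ [CDR], Proposition 3.3). Let
$M$ be a graded $B$-module which is Koszul over $A$. It is generated by $M_0$;
let $M'$ be the kernel of $B\otimes M_0\to M$. The exact sequence
\[
\Tor_{i+1}^A(M,k)\to\Tor_i^A(M',k)\to\Tor_i^A(B,k)\otimes M_0
\]
and b) show that $\Tor_i^A(M',k)$ lives in degrees $\le i+1$. It also lives in
degrees $\ge i+1$, because $M'$ lives in degrees $\ge1$. So $M'(1)$ is again a
$B$-module which is Koszul over $A$. By a) we may start from $M=k$. Iterating,
we get a free resolution of $k$ over $B$ whose $i$-th term is generated in
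degree $i$.\eop

{\sf 2.6. Remark.} By [NV], Theorem 1.3, the Koszul property descends along a
finite map of standard graded algebras whenever the target has a nonzero finite
module of finite regularity over the source. Lemma 3.2 and its iterates supply
an $A^{(q)}$-module which is even free over $A$. This gives another way to a) in
characteristic $p$, provided that $A$ is already known to be generated by $A_1$.
The explicit retraction of 1.3 needs no such hypothesis, and it also gives b).

\medskip
{\bf 3. Proof of Proposition 1.4.} Here $k$ is algebraically closed of
characteristic $p$. We work on $Y=G/B^+$, and pass to $X$ at the end. Put
$d=\dim Y$ and $m=p^d$.

{\sf 3.1.} Let $\Omega\cong N^-\cong\mathbb A^d$ be the open $N^-$-orbit in $Y$,
and let $D=Y\setminus\Omega$, taken as a reduced divisor. The classes of its
components are the fundamental weights, whose sum is $\rho$. So
$\St=\OO((p-1)D)$ is the $G$-equivariant line bundle attached to the dominant
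weight $(p-1)\rho$. The $G$-module $V=H^0(Y,\St)$ is the {\it Steinberg module}.
In characteristic $0$ the line bundle of this weight has
\[
\prod_{\alpha>0}
\frac{\langle p\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}=p^d
\]
independent sections, by the Borel--Weil theorem and Weyl's dimension formula.
By semicontinuity, $\dim V\ge m$.

For a closed point $y\in Y$, let $\m_y^{[p]}\subset\OO_y$ be the ideal generated
by the $p$-th powers of the functions vanishing at $y$. The space
$\St[y]=\St_y/\m_y^{[p]}\St_y$ has dimension $m$.

{\sf 3.2. Lemma.} ([An], [H]) {\it For every $y$ the restriction
$V\to\St[y]$ is bijective.}

{\sf Proof:} It suffices to show that the kernel $K$ is zero, and by homogeneity
we may assume $y\in\Omega$. Regard $V$ as the space of polynomials on $\Omega$
having poles of order at most $p-1$ along the components of $D$. Since $N^-$ has
no nontrivial characters, it fixes the section $1$, and so acts on these
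polynomials by translation. Its Lie algebra therefore acts on $V$ by vector
fields which span the tangent space at each point of $\Omega$. These operators
on $V$ are nilpotent, as $N^-$ is unipotent. They preserve $K$, since every
derivation preserves $\m_y^{[p]}$.

If $K\ne0$, Engel's theorem gives a nonzero $f\in K$ killed by all of them. Then
$df=0$, so $f$ is a $p$-th power. The orders of its poles are divisible by $p$
and less than $p$. Thus $f$ has no poles and is constant. But $f(y)=0$, a
contradiction.\eop

{\sf 3.3.} Choose a basis $v_1,\dots,v_m$ of $V$ in which $v_1$ is a
$T$-eigenvector whose weight is maximal among the weights of $V$. The line
$kv_1$ is then $B^+$-stable.

Let $\LL$ be a line bundle on $Y$, and let $Fr$ be the absolute Frobenius
morphism. Consider the map of vector bundles of rank $m$
\[
\LL^{\oplus m}\to Fr_*(\LL^p\otimes\St),\qquad
(a_1,\dots,a_m)\mapsto\sum_s a_s^p\,v_s .
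\]
After trivializing $\LL$ near $y$, the fibre of the target at $y$ is $\St[y]$.
So by 3.2 the map is bijective on fibres, and is an isomorphism. Hence for a
section $f$ of $\LL^p$ over an open set there are unique sections $\Phi_{rs}(f)$
of $\LL$ over the same set such that
\begin{equation}
f\,v_r=\sum_s\Phi_{rs}(f)^p\,v_s .
\end{equation}
By uniqueness, the matrix $\Phi(f)$ is additive in $f$ and satisfies
\begin{equation}
\Phi(ff')=\Phi(f)\Phi(f'),\qquad\Phi(a^p)=a\cdot\mathrm{Id}.
\end{equation}
Here $a$ is a section of $\LL$, and $f'$ is a section of the $p$-th power of any
second line bundle.

{\sf 3.4. Lemma.} {\it Let $C\subset Y$ be a $B^+$-orbit. If a local section $f$
of $\LL^p$ vanishes on $C$, then so does the first row of $\Phi(f)$.}

{\sf Proof:} Let $y\in C$, and let $J_y\subset\OO_y$ be the ideal of $C$. We
claim that $J_yv_1$ maps to zero in $\St[y]$. Since $C$ and $kv_1$ are
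$B^+$-stable, it is enough to prove this for the $T$-fixed point $y=uB^+$ of
$C$, where $u$ is in the Weyl group.

The root subgroups of $uN^-u^{-1}$ give coordinates $t_\beta$ on the
neighbourhood $u\Omega$ of $y$, one for each root $\beta$ of that group, and the
function $t_\beta$ has weight $-\beta$. The cell $C=(N^+\cap uN^-u^{-1})y$ is
the coordinate subspace defined by the $t_\beta$ with $\beta<0$. For such
$\beta$ the weight of $t_\beta v_1$ is strictly higher than that of $v_1$. But
$\St[y]\cong V$ as a $T$-module by 3.2, so $t_\beta v_1=0$ in $\St[y]$. This
proves the claim.

Now let $y$ be any point of $C$ at which $f$ is defined, and trivialize $\LL$
near $y$. By the claim, equation (1) with $r=1$ becomes
$0=\sum_s\Phi_{1s}(f)(y)^p\,v_s$ in $\St[y]$. By 3.2, all the numbers
$\Phi_{1s}(f)(y)$ are zero.\eop

{\sf 3.5.} Let $\pi:Y\to X$ be the projection, and take $\LL=\pi^*\FF^n$,
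$n\ge0$. Since $\pi_*\OO_Y=\OO_X$, we obtain maps
$\Phi_{rs}:\FF^{pn}\to\FF^n$ of sheaves of abelian groups on $X$. By (2), on
global sections they form a matrix splitting of $A$.

The variety $X_w$ is the reduced closure of $\pi(C)$ for some $B^+$-orbit $C$.
By 3.4, the maps $\Phi_{1s}$ take local sections vanishing on $X_w$ to local
sections vanishing on $X_w$. So they induce maps of the quotient sheaves
\[
\psi_s:\FF^{pn}|_{X_w}\to\FF^n|_{X_w},
\]
and hence a map $\psi:B^{(p)}\to B^{\oplus m}$. The two identities of 1.2 can be
checked locally. Locally every section over $X_w$ lifts to $X$, and the
identities are then the first rows of (2). Proposition 1.4 is proved.\eop

{\sf 3.6. Remark.} The single entry $\Phi_{11}$ is a Frobenius splitting in the
sense of [MR], compatible with all Schubert varieties. It is not multiplicative,
so applying it to each tensor factor does not give a map of bar complexes. The
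other entries correct this. For $Y=\mathbb P^1$ with coordinate $x$ on $\Omega$,
one can take $v_r=x^{p-r}$, and then $\Phi(x)$ is a companion matrix of the
polynomial $z^p-x$.

\bigskip
\centerline{\bf References.}

[ABH] A.~Aramova, \c S.~B\u arc\u anescu, J.~Herzog, {\it On the rate of
relative Veronese submodules}, Rev. Roumaine Math. Pures Appl. {\bf 40} (1995),
243--251.

[AM] R.~Ahangari Maleki, {\it Rate and syzygies of modules over Veronese
subrings}, arXiv:1410.7965.

[An] H.~H.~Andersen, {\it The Frobenius morphism on the cohomology of
homogeneous vector bundles on $G/B$}, Ann. of Math. {\bf 112} (1980), 113--121.

[Ba] J.~Backelin, {\it On the rates of growth of the homologies of Veronese
subrings}, Lecture Notes in Math. {\bf 1183}, Springer (1986), 79--100.

[Be] R.~Bezrukavnikov, {\it Koszul property and Frobenius splitting of Schubert
varieties}, arXiv:alg-geom/9502021.

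[BK] M.~Brion, S.~Kumar, {\it Frobenius Splitting Methods in Geometry and
Representation Theory}, Progr. Math. {\bf 231}, Birkh\"auser (2005).

[Bo] R.~B\"ogvad, {\it Some homogeneous coordinate rings that are Koszul
algebras}, arXiv:alg-geom/9501011.

[CDR] A.~Conca, E.~De Negri, M.~E.~Rossi, {\it Koszul algebras and regularity},
arXiv:1211.4324.

[EGA] A.~Grothendieck, J.~Dieudonn\'e, {\it \'El\'ements de g\'eom\'etrie
alg\'ebrique} IV (troisi\`eme partie), Publ. Math. IH\'ES {\bf 28} (1966).

[H] W.~J.~Haboush, {\it A short proof of the Kempf vanishing theorem}, Invent.
Math. {\bf 56} (1980), 109--112.

[IM] S.~P.~Inamdar, V.~B.~Mehta, {\it Frobenius splitting of Schubert varieties
and linear syzygies}, Amer. J. Math. {\bf 116} (1994), 1569--1586.

[K] M.~Kaneda, {\it On the Frobenius morphism of flag schemes}, Pacific J. Math.
{\bf 163} (1994), 315--336.

[LLM] V.~Lakshmibai, P.~Littelmann, P.~Magyar, {\it Standard monomial theory and
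applications}, in: Representation Theories and Algebraic Geometry, Kluwer
(1998), 319--364.

[Lo] J.-L.~Loday, {\it Cyclic Homology}, Grundlehren Math. Wiss. {\bf 301},
Springer (1992).

[MR] V.~B.~Mehta, A.~Ramanathan, {\it Frobenius splitting and cohomology
vanishing for Schubert varieties}, Ann. of Math. {\bf 122} (1985), 27--40.

[NV] H.~D.~Nguyen, T.~Vu, {\it Regularity over homomorphisms and a Frobenius
characterization of Koszul algebras}, arXiv:1303.5160.

[R] A.~Ramanathan, {\it Equations defining Schubert varieties and Frobenius
splitting of diagonals}, Publ. Math. IH\'ES {\bf 65} (1987), 61--90.

\end{document}
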